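\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Harmonic functions on regular subdivisions]{Harmonic functions on regular subdivisions and the linearized Monge--Amp\`ere equation in all dimensions}
\author{Claude}
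\date{Autonomous unpublished manuscript}
\keywords{discrete harmonic functions, Tutte embeddings, regular subdivisions, linearized Monge--Amp\`ere equation, Brunn--Minkowski inequality}
\subjclass[2020]{Primary 60G50; Secondary 35J70, 35J96}

\begin{abstract}
Basok, Chelkak, Laslier and Russkikh showed that harmonic functions on planar Tutte embeddings converge uniformly to solutions of the linearized Monge--Amp\`ere equation if the Maxwell--Cremona potentials tend to a function $\vphi$ whose second differences are comparable to $|x-x'|^2$. We study this problem in $\RR^d$ for every $d\ge2$. For an arbitrary strictly convex $\vphi$ we prove convergence outside a set of zero capacity. If the second differences of $\vphi$ lie between multiples of $|x-x'|^p$ and $|x-x'|^q$, then uniform convergence to a continuous limit is guaranteed exactly when $p=q=2$ or $(d-2)p\le d$. In this range Green's functions converge as well. In particular, the quadratic lower bound alone suffices if and only if $d\le4$.
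\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation and informal overview of the main results}
Harmonic functions on very irregular weighted graphs can have a continuum limit. For orthodiagonal maps in the plane, Gurel-Gurevich, Jerison and Nachmias \cite{GJN} proved that a small mesh size is enough. Bou-Rabee and Gwynne \cite{BG} treated orthogonal tilings of $\RR^d$, under a weak non-degeneracy condition when $d\ge3$. In both settings the limit solves the Laplace equation.

Basok, Chelkak, Laslier and Russkikh \cite{BCLR} considered general Tutte embeddings, which are encoded by piecewise linear convex potentials. They assume that these potentials converge to a function $\vphi$ whose Hessian is bounded above and below. They prove that solutions of Dirichlet problems and Green's functions then converge to those of the operator $-\operatorname{div}(\operatorname{cof}(D^2\vphi)\nabla\,\cdot\,)$; see \cite[Theorems 1 and 2]{BCLR}. Their proof uses harmonic conjugates and t-embeddings, and so it is confined to the plane.

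A piecewise linear convex function defines a harmonically embedded graph in every dimension. We prove that its harmonic functions converge whenever the limiting potential is strictly convex, apart from an exceptional set of zero capacity (Theorem \ref{thm:general}). We then give conditions under which this set is empty and Green's functions converge (Theorem \ref{thm:uniform}). Finally, we determine exactly which power-type bounds on $\vphi$ rule out exceptional points (Theorem \ref{thm:sharp}). The answer depends on the dimension. For $d\ge3$ strict convexity is not enough, and for $d\ge5$ neither exponent in the hypothesis of \cite{BCLR} can be relaxed.

The proofs rest on convex geometry. We use the discrete Alexandrov maximum principle \cite{KT} and the Brunn--Minkowski inequality for subdifferentials, as Nochetto and Zhang \cite{NoZ} do for the Oliker--Prussner scheme. Neilan and Zhang \cite{NeZ} used these tools to bound the set where a nodal function differs from its convex envelope. Our main estimate, Proposition \ref{prop:envelope}, is a second order bound of this kind. Quadratic forms related to ours were attached to arbitrary convex bodies, and shown to be closable, by Shenfeld and van Handel \cite{SvH}.

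\subsection{Maxwell--Cremona correspondence in $\RR^d$}
Let $U\subset\RR^d$, $d\ge2$, be a domain. We call a function on $U$ convex, or strictly convex, if it is so on each segment in $U$. Subdifferentials are understood locally. A \emph{polyhedral potential} is a function $\Phi:U\to\RR$ that is locally a maximum of finitely many affine functions. Its domains of linearity form a regular subdivision of $U$, and we denote by $\Gamma$ the $1$-skeleton of this subdivision.

The vertices of $\Gamma$ are the points $v$ at which the polytope $\partial\Phi(v)$, called the \emph{cell} of $v$, has positive volume $\mu_\Phi(v)$. Each edge $e=vv'$ is orthogonal to the common facet $e^*$ of the cells of $v$ and $v'$. We give it the conductance $c_e=|e^*|/|e|$, where $|\cdot|$ is the volume of the appropriate dimension, and put
\[
\Delta_\Phi u(v)=\frac1{\mu_\Phi(v)}\sum_{v'\sim v}c_{vv'}(u(v')-u(v)),\qquad
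\Ee_\Phi(u,w)=\sum_{e=vv'}c_e(u(v')-u(v))(w(v')-w(v)).
\]
We only use $\Delta_\Phi$ at vertices none of whose edges runs to $\partial U$. Apply the divergence theorem in the cell of such a vertex to constant vector fields and to the field $y$. This gives
\begin{equation}\label{eq:basic}
\Delta_\Phi\ell=0\ \text{ for affine }\ell,\qquad \Delta_\Phi\Phi=d .
\end{equation}
Thus $\Gamma$ is embedded harmonically, and convex functions are subharmonic. An affine change of variables, or a multiplication of $\Phi$ by a positive constant, multiplies all conductances by the same factor.

For $d=2$ these graphs are the Tutte embeddings of \cite{BCLR}, with vertices of degree two erased. Our normalization of the Laplacian is different, but this affects neither harmonic functions nor Green's functions. For $d\ge3$ the class includes all weighted Delaunay triangulations.

\subsection{Convexity assumptions}
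Throughout the paper, $\Phi_n$ are polyhedral potentials on $U$ that \emph{converge locally uniformly to a strictly convex function $\vphi$}. We write $\Gamma_n,\mu_n,\Delta_n,\Ee_n$ for the associated objects. Nothing else is assumed about $\Gamma_n$. Put
\[
S_\vphi(x,x')=\vphi(x)-2\vphi(\tfrac12(x+x'))+\vphi(x').
\]
Given $1\le q\le2\le p<\infty$, we say that $\vphi$ has \emph{property $\Conv(p,q)$} if for some $\lambda>0$
\[
\lambda|x-x'|^p\ \le\ S_\vphi(x,x')\ \le\ \lambda^{-1}|x-x'|^q\qquad\text{for all segments }[x,x']\subset U.
\]
The hypothesis of \cite{BCLR} is $\Conv(2,2)$. For $q=1$ the upper bound holds on every subdomain $U'\Subset U$, so in that case only the lower bound is a restriction.

\subsection{Linearized Monge--Amp\`ere equation}\label{sub:LMA}
Let $Q\subset U$ be a closed cube and let $\vphi^*(y)=\max_{x\in Q}(x\cdot y-\vphi(x))$. By strict convexity, $z=\nabla\vphi^*:\RR^d\to Q$ is continuous. On $\Int Q$, define $\mu$ and $A$ as the images under $z$ of the Lebesgue measure and of the matrix-valued measure $D^2\vphi^*$. These definitions agree on overlaps of cubes, so they give Radon measures on $U$. The first is the Monge--Amp\`ere measure of $\vphi$, and it has full support. Under $\Conv(2,2)$, a change of variables gives $\mu=\det D^2\vphi\,dx$ and $A=\operatorname{cof}D^2\vphi\,dx$. Set
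\[
\Ee(f,f')=\int_U\nabla f\cdot dA\,\nabla f',\qquad \Ee(f)=\Ee(f,f),\qquad f,f'\in C_c^\infty(U).
\]
By Lemma \ref{lem:forms} below, this form is closable in $L^2(\mu)$. Its closure is a Dirichlet form, and \emph{capacity} refers to this form \cite[Section 2.1]{FOT}. Sets of zero capacity are $\mu$-null. For open $O\subset U$, let $\Ff(O)$ be the closure of $C_c^\infty(O)$ in the norm $(\Ee(f)+\|f\|^2_{L^2(\mu)})^{1/2}$.

We call an open set $\Omega\Subset U$ \emph{admissible} if it is convex or \emph{stable}. Stability means that $\Omega=\Int\overline\Omega$ and $\Ff(\Omega)=\bigcap_{O\supset\overline\Omega}\Ff(O)$.

\begin{rem}\label{rem:stable}
Some condition on $\Omega$ is needed, because the vertex set of $\Gamma_n$ need not detect a slit. Under $\Conv(2,2)$ we have $\Ff(\Omega)=W^{1,2}_0(\Omega)$, so Lipschitz domains are stable. For any $\vphi$, consider sets $\Omega_s=\Int\overline{\Omega_s}$ with $\overline{\Omega_s}\subset\Omega_{s'}$ for $s<s'$. All but countably many of them are stable, since $\Ff(U)$ is a separable Hilbert space.
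\end{rem}

For $g\in C_c^\infty(U)$, the \emph{solution of the Dirichlet problem} is the unique $h\in g+\Ff(\Omega)$ with $\Ee(h,f)=0$ for all $f\in\Ff(\Omega)$. Existence and uniqueness follow from \eqref{eq:FK} below. The map $g\mapsto h$ does not increase the supremum norm, and we extend it to $g\in C_c(U)$ by continuity. Let $\overline h(x)$ and $\underline h(x)$ be the limits, as $r\to0$, of the $\mu$-essential supremum and infimum of $h$ on $B(x,r)$. We say that $h$ is \emph{continuous at $x$} if they coincide, and we then denote their common value by $h(x)$.

\subsection{Main convergence results}
Let $H_n$ be the function on the vertices of $\Gamma_n$ that equals $g$ outside $\Omega$ and is harmonic at the vertices in $\Omega$.

\begin{thma}\label{thm:general}
Let $d\ge2$, let $\vphi$ be strictly convex, let $\Omega$ be admissible, and let $g\in C_c(U)$. For every $x\in\overline\Omega$,
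\begin{equation}\label{eq:relaxed}
\lim_{r\to0}\limsup_{n\to\infty}\max_{B(x,r)}H_n=\overline h(x),\qquad
\lim_{r\to0}\liminf_{n\to\infty}\min_{B(x,r)}H_n=\underline h(x).
\end{equation}
The solution $h$ is continuous at all points of $\Omega$ outside a set of zero capacity. If $\Omega$ is convex, it is also continuous at all points of $\partial\Omega$.

In particular, $H_n(v_n)\to h(x)$ whenever the vertices $v_n$ tend to a continuity point $x$ of $h$. The functions $H_n$ converge uniformly to a continuous function if and only if $h$ is continuous.
\end{thma}

The next theorem gives conditions on $\vphi$ that exclude exceptional points. For $x\in\Int Q$ and $t>0$ let
\[
\partial_t\vphi(x)=\{y\in\RR^d:\ \vphi(x')>\vphi(x)+y\cdot(x'-x)-t\ \text{ for all }x'\in Q\}.
\]
For small $t$ this convex set does not depend on $Q$. We call $x$ \emph{regular} if at least one of the following holds:
\begin{itemize}
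\item[(a)] $\limsup_{t\to0}t^{-2}|\partial_t\vphi(x)|=\infty$.
\item[(b)] There are invertible matrices $T_j\to0$, numbers $t_j>0$ and affine functions $\ell_j$ such that $t_j^{-1}\vphi(x+T_j\xi)-\ell_j(\xi)$ converges locally uniformly to a function $\psi:\RR^d\to\RR$ with $\psi(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$.
\end{itemize}

Let $G_n(\cdot,v')$ be the function that vanishes outside $\Omega$ and satisfies $-\mu_n\Delta_nG_n(\cdot,v')=\mathbf 1_{\{v'\}}$ in $\Omega$. By the \emph{Green function} of $\Ee$ we mean a continuous function $G$ on $(\Omega\times\Omega)\smallsetminus\diag$ with the following property. If $f\in C_c(\Omega)$, and $w\in\Ff(\Omega)$ satisfies $\Ee(w,f')=\int ff'\,d\mu$ for all $f'\in\Ff(\Omega)$, then $w=\int G(\cdot,x')f(x')\,d\mu(x')$ almost everywhere in $\Omega\smallsetminus\supp f$. There is at most one such function, and under $\Conv(2,2)$ it is the usual one.

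\begin{thma}\label{thm:uniform}
Let $\Omega$ be admissible and let all its points be regular. Then $H_n\to h$ locally uniformly in $\Omega$, the Green function exists, and $G_n\to G$ locally uniformly in $(\Omega\times\Omega)\smallsetminus\diag$.

Assume in addition that, for every $g$, the solution $h$ is continuous at the points of $\partial\Omega$. Then $H_n\to h$ uniformly in $\overline\Omega$, and $G_n\to G$ uniformly on compact subsets of $(\overline\Omega\times\overline\Omega)\smallsetminus\diag$, where $G$ is extended by zero.
\end{thma}

The additional assumption holds for convex $\Omega$ by Theorem \ref{thm:general}. Under $\Conv(2,2)$ it also holds for Lipschitz domains, by \cite{LSW}. Condition (b) holds everywhere if $\det D^2\vphi$ lies between two positive constants, which is the basic setting of Caffarelli and Guti\'errez \cite{CG}; see Remark \ref{rem:CG}.

\subsection{The sharp range of exponents}

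\begin{thma}\label{thm:sharp}
Let $d\ge2$ and $1\le q\le2\le p<\infty$.

\noindent(i) Assume that $p=q=2$ or $(d-2)p\le d$. If $\vphi$ has property $\Conv(p,q)$, then all points of $U$ are regular, so Theorem \ref{thm:uniform} applies.

\noindent(ii) In all other cases there are a function $\vphi$ with property $\Conv(p,q)$ on the unit ball $U$, a rectangular box $\Omega\Subset U$ centered at the origin, and $g\in C_c^\infty(U)$ such that $h$ is discontinuous at the origin. Hence there is no approximating sequence $\Phi_n$ for which $H_n$ converges uniformly to a continuous function near the origin.
\end{thma}

For example, in $\RR^3$ the lower bound $S_\vphi(x,x')\ge\lambda|x-x'|^p$ guarantees uniform convergence to a continuous limit if and only if $p\le3$. The statements of \cite{BCLR} about harmonic conjugates and gradients are not addressed here.

\subsection{Organization of the paper}
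Section \ref{sec:tools} collects consequences of Legendre duality and of Minkowski's inequality. Section \ref{sec:envelopes} contains the main estimate. Theorem \ref{thm:general} is proved in Section \ref{sec:general}. Theorem \ref{thm:uniform} and Theorem \ref{thm:sharp}(i) are proved in Section \ref{sec:uniform}, and the counterexample is constructed in Section \ref{sec:example}.

\section{Legendre duality and the Alexandrov maximum principle}\label{sec:tools}

All statements about $\Gamma_n$ are made for sufficiently large $n$, and constants $C$ do not depend on $n$. We write $K^r$ for the closed $r$-neighborhood of $K$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the norms of $L^1(\mu_n)$, $L^2(\mu_n)$.

For a vertex $v$, let $b_v$ be the difference between $\Phi_n$ and one of its supporting affine functions at $v$. Then $\Delta_nb_v=d$, and $b_v(x)\ge S_{\Phi_n}(v,x)\ge0$ if $[v,x]\subset U$. Fix a compact subset of $U$. Since $\vphi$ is strictly convex, for each $r>0$ there is $\omega(r)>0$ such that
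\begin{equation}\label{eq:omega}
S_{\Phi_n}(x,x')\ge\omega(r),\qquad b_v(x)\ge\omega(r)
\end{equation}
for all segments $[x,x']$ and $[v,x]$ of length at least $r$ in this compact set. In particular, the lengths of the edges tend to zero locally uniformly.

\subsection{Convergence of the quadratic forms}
Fix a closed cube $Q\subset U$. Let $V_n$ be the vertex set of the subdivision of $Q$ induced by $\Phi_n$, including the vertices created on $\partial Q$. The function
\[
\Phi_n^*(y)=\max_{x\in Q}(x\cdot y-\Phi_n(x))=\max_{v\in V_n}(v\cdot y-\Phi_n(v))
\]
has gradient $v$ on the cell of $v$. Along a facet $e^*$, its Hessian is the surface measure multiplied by $|e|\,\nu_e\otimes\nu_e$, where $\nu_e=(v'-v)/|e|$ for $e=vv'$. Since $|\nabla\Phi^*_n|$ is bounded, the Laplacian of $\Phi_n^*$ has bounded mass on each ball. Therefore, for compact $K\subset U$,
\begin{equation}\label{eq:mass}
\sum_{e\subset K}c_e|e|^2=\sum_{e\subset K}|e||e^*|\le C.
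\end{equation}
For $K\subset\Int Q$ this bound uses only the boundedness of $\Phi_n$ on $Q$.

We have $\Phi_n^*\to\vphi^*$ uniformly, and $\vphi^*\in C^1$. Hence the subgradients of $\Phi_n^*$ converge to $z$ locally uniformly. Also, $D^2\Phi_n^*\to D^2\vphi^*$ and $\mu_n\to\mu$ weakly.

\begin{lemma}\label{lem:forms}
If $f,f'\in C_c^\infty(U)$, then $\Ee_n(f,f')\to\Ee(f,f')$. Moreover, for each $\eta>0$ there are a constant $C$ and a compact $K\subset U$ such that all functions $w$ satisfy
\begin{equation}\label{eq:closable}
|\Ee_n(f,w)|\le\eta\,\Ee_n(w)^{1/2}+C\|w\mathbf 1_K\|_1 .
\end{equation}
The form $\Ee$ is closable in $L^2(\mu)$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $\supp f$ has a compact neighborhood $K\subset\Int Q$. The field $\zeta=\nabla f\circ z$ is continuous and compactly supported in $z^{-1}(\Int K)$. Uniformly in $e=vv'\subset K$ and $y\in e^*$,
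\[
(f(v')-f(v))/|e|=\zeta(y)\cdot\nu_e+o(1).
\]
The same holds for $f'$ and $\zeta'=\nabla f'\circ z$. By \eqref{eq:mass}, we get $\Ee_n(f,f')=\int\zeta\cdot D^2\Phi_n^*\,\zeta'+o(1)\to\Ee(f,f')$.

Now let $\tilde\zeta$ be a smooth field, compactly supported in $z^{-1}(\Int K)$ and uniformly close to $\zeta$. By \eqref{eq:mass} and the Cauchy--Schwarz inequality, $\Ee_n(f,w)$ differs by at most $\eta\,\Ee_n(w)^{1/2}$ from
\[
\sum_{e=vv'\subset K}(w(v')-w(v))\int_{e^*}\tilde\zeta\cdot\nu_e=-\sum_{v\in K}w(v)\int_{\partial\Phi_n(v)}\operatorname{div}\tilde\zeta .
\]
This proves \eqref{eq:closable}. For $w\in C_c^\infty(U)$ the inequality passes to the limit. So $\Ee(f,w_k)\to0$ for every $\Ee$-bounded sequence $w_k\in C_c^\infty(U)$ that tends to zero in $L^2(\mu)$, which implies closability.
\end{proof}

\subsection{Contact sets}

\begin{lemma}\label{lem:contact}
(i) If the set $P=\{y:\ y\cdot(v'-v)\le u(v')-u(v)\text{ for all }v'\sim v\}$ is non-empty, then $\Delta_nu(v)\ge d\,(|P|/\mu_n(v))^{1/d}$.

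\noindent(ii) Let $\Delta_nu\le d$ on a set $Z$ of vertices. Assume that, for each $y$ in a measurable set $Y$, the function $u(x)-y\cdot x$ has a local minimum on the graph at a vertex of $Z$. Then $\mu_n(Z)\ge|Y|$.
\end{lemma}

\begin{proof}
Let $s_P$ be the support function of $P$. Then
\[
\mu_n(v)\Delta_nu(v)\ \ge\sum_{e=vv'}|e^*|\,s_P(\nu_e)\ \ge\ d\,\mu_n(v)^{1-1/d}|P|^{1/d}.
\]
The second step is Minkowski's first inequality for $\partial\Phi_n(v)$ and $P$; see \cite[Section 7.2]{Sch}. In (ii), the sets $P$ attached to the vertices of $Z$ cover $Y$, and each has volume at most $\mu_n(v)$.
\end{proof}

Let $Z$ be a set of vertices in $\Omega\Subset U$. We denote by $\tau_Z\ge0$ the function that vanishes outside $Z$ and satisfies $\Delta_n\tau_Z=-1$ on $Z$. If $Z$ consists of all vertices in $\Omega$, we write $\tau_n$.

\begin{lemma}\label{lem:exit}
If a bounded convex open set $D$ contains $Z$ and all neighbors of $Z$, then
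\[
\tau_Z(v)^d\le C_d(\diam D)^{d-1}\dist(v,\partial D)\,\mu_n(Z),\qquad v\in Z.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the convex set of those $y$ for which $y\cdot(x-v)<\tau_Z(v)$ on $D$. It contains the open ball of radius $\tau_Z(v)/\diam D$ about the origin, and a point of norm $\tau_Z(v)/\dist(v,\partial D)$. For $y\in Y$, the minimum of $-\tau_Z(x)-y\cdot(x-v)$ over $Z$ and its neighbors is attained in $Z$. Now apply Lemma \ref{lem:contact}(ii).
\end{proof}

Let $f$ be finitely supported, and let $u$ be positive on the support of $f$ and its neighbors. Summation by parts gives the standard ground state identity
\begin{equation}\label{eq:ground}
\Ee_n(f)=\sum_v\frac{-\Delta_nu(v)}{u(v)}f(v)^2\mu_n(v)+\sum_{e=vv'}c_eu(v)u(v')\Big(\frac{f(v)}{u(v)}-\frac{f(v')}{u(v')}\Big)^2 .
\end{equation}
Take $u=\tau_Z+\eta$, let $\eta\downarrow0$, and use Lemma \ref{lem:exit}. We obtain
\begin{equation}\label{eq:FK}
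\|f\|_2^2\le C\mu_n(Z)^{1/d}\,\Ee_n(f)\qquad\text{if $f$ is supported on }Z\subset\Omega .
\end{equation}
Letting $n\to\infty$ for $f\in C_c^\infty(\Omega)$ shows that $\Ee$ is coercive on $\Ff(\Omega)$.

\begin{lemma}\label{lem:sub}
Let $\overline B(x,2r)\subset\Int Q$, and let the functions $0\le w_n\le1$ be subharmonic in $B(x,2r)$. If $\|w_n\mathbf 1_{B(x,2r)}\|_1\to0$, then $\max_{B(x,r)}w_n\to0$.
\end{lemma}

\begin{proof}
Suppose that $w_n(v)\ge a>0$ at a vertex $v\in B(x,r)$, and put $\eps=\omega(r)/2$. For $|y|\le\eps a/(2\diam Q)$, let $v'$ minimize $b_v(v')-\eps w_n(v')-y\cdot(v'-v)$ over the vertices in $Q$. Comparing with $v$ gives $b_v(v')\le\eps(w_n(v')-a/2)$. Hence $w_n(v')\ge a/2$, and $|v'-v|<r$ by \eqref{eq:omega}. By Lemma \ref{lem:contact}(ii), the measure of $\{w_n\ge a/2\}\cap B(x,2r)$ is bounded below independently of $n$. This is impossible for large $n$.
\end{proof}

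\section{Convex envelopes of perturbed potentials}\label{sec:envelopes}

In this section $K$ is compact and $r>0$ is such that $K^{5r}\subset\Int Q$. We first replace a bounded function by one with a bounded Laplacian. The support is controlled by a barrier, as is usual for variational inequalities; cf.\ \cite{Bre}.

\begin{lemma}\label{lem:regularize}
Let $\Lambda>4d/\omega(r)$. For every $w$ supported in $K$ with $|w|\le1$ there is a function $u$ supported in $K^{2r}$ such that
\[
|u|\le1,\qquad|\Delta_nu|\le\Lambda,\qquad \Ee_n(u)+2\Lambda\|u-w\|_1\le\Ee_n(w).
\]
Moreover, $u(v)=w(v)$ whenever $w$ is harmonic in $B(v,r)$.
\end{lemma}

\begin{proof}
Minimize $\Ee_n(u)+2\Lambda\|u-w\|_1$ over the functions supported in $K^{3r}$. Truncation does not increase this functional, so there is a minimizer with $|u|\le1$. Comparison with $w$ gives the energy bound. At the vertices in $K^{3r}$ we have $|\Delta_nu|\le\Lambda$, and $\Delta_nu=\Lambda\operatorname{sign}(u-w)$ wherever $u\ne w$.

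Suppose that $w$ is harmonic in $B(v,r)$ and $u(v)>w(v)$. The function $u-w-\frac\Lambda{2d}b_v$ is positive at $v$, and by \eqref{eq:omega} it is negative on $Q\smallsetminus B(v,r)$. At its maximum point we have $u>w$, so its Laplacian there equals $\Lambda/2>0$. This is a contradiction, and the case $u(v)<w(v)$ is symmetric. In particular, $u=0$ outside $K^{2r}$. Hence $\Delta_nu=0$ outside $K^{3r}$.
\end{proof}

For $u$ supported in $K$ and real $\eps\ne0$, let $\Phi_n^\eps$ be the largest convex function on $Q$ that does not exceed $\Phi_n+\eps u$ on $V_n$. Put
\[
u^\eps=(\Phi_n^\eps-\Phi_n)/\eps .
\]
If $|u|\le1$ and $\eps>0$, then $|u^{\pm\eps}|\le1$ on $Q$ and $u^\eps\le u\le u^{-\eps}$ on $V_n$. Uniformly bounded convex functions are locally equi-Lipschitz. So $u^{\pm\eps}$ are $C\eps^{-1}$-Lipschitz on each compact subset of $\Int Q$.

\begin{prop}\label{prop:envelope}
Let $u$ be supported in $K$, with $|u|\le1$ and $|\Delta_nu|\le\Lambda$. Let $0<\eps<\min(1/\Lambda,\omega(r)/4)$. Then the following holds, with $C$ independent of $u$ and $\eps$.

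\noindent(i) The functions $u^{\pm\eps}$ vanish outside $K^r$. (We extend them by zero to $U$.)

\noindent(ii) $\|u-u^{\pm\eps}\|_1\le C\eps^2$ and $\Ee_n(u-u^{\pm\eps})\le C\eps$.

\noindent(iii) If $x\in\Int Q$ and $0<t\le\frac\eps2(u^{-\eps}(x)-u^\eps(x))$, then $|\partial_t\Phi_n(x)|\le C\eps^2$.
\end{prop}

\begin{proof}
For $v\in V_n$, let $P^\eps(v)$ be the set of those $y$ for which $v$ minimizes $\Phi_n(x)+\eps u(x)-y\cdot x$ on $V_n$. For each $\eps$ these sets tile $\RR^d$. For interior vertices, $P^0(v)$ is the cell of $v$. If $P^\eps(v)\neq\varnothing$, then $u^\eps(v)=u(v)$ and $P^\eps(v)\subset\partial\Phi_n^\eps(v)$. Replacing $u$ by $-u$ exchanges $\eps$ and $-\eps$, so in (i) and (ii) it is enough to treat $u^\eps$.

(i) Given $y$, call $x\in Q$ a near-minimizer if $\Phi_n(x)-y\cdot x$ exceeds its minimum over $Q$ by at most $2\eps$. Every minimizer of $\Phi_n^\eps(x)-y\cdot x$ is a near-minimizer. By \eqref{eq:omega}, any two near-minimizers are at distance less than $r$. So if one of them lies outside $K^r$, then none lies in $K$. In that case adding $\eps u$ changes neither the minimum of $\Phi_n(x)-y\cdot x$ on $V_n$ nor the set of minimizers. Apply this to the subgradients $y$ of $\Phi_n|_Q$ and of $\Phi_n^\eps$ at points outside $K^r$. We get $\Phi_n^\eps=\Phi_n$ outside $K^r$, and $P^\eps(v)=P^0(v)$ for $v\notin K^r$.

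(ii) All sums below run over the vertices in $K^{2r}$. Define $\theta^\eps(v)$ by
\[
|P^\eps(v)|=\theta^\eps(v)\,e^{\eps\Delta_nu(v)}\mu_n(v).
\]
Lemma \ref{lem:contact}(i) for $\Phi_n+\eps u$ gives $|P^\eps(v)|\le(1+\eps\Delta_nu(v)/d)^d\mu_n(v)$, so $0\le\theta^\eps\le1$. The tiles of all other vertices are unchanged, and hence $\sum|P^\eps(v)|=\sum\mu_n(v)$. Also, $\sum\mu_n\Delta_nu=0$. Therefore
\[
\sum\mu_ne^{\eps\Delta_nu}(1-\theta^\eps)=\sum\mu_n(e^{\eps\Delta_nu}-1-\eps\Delta_nu).
\]
Since $\eps|\Delta_nu|\le1$, it follows that
\begin{equation}\label{eq:defect}
\sum\mu_n(1-\theta^\eps)\le C\eps^2 .
\end{equation}
Let $w=u-u^\eps$. We have $0\le w\le2$, and $w$ vanishes wherever $\theta^\eps>0$. This gives the first bound.

Next, Lemma \ref{lem:contact}(i) for $\Phi_n^\eps$ gives
\[
\Delta_n\Phi_n^\eps\ge d(\theta^\eps e^{\eps\Delta_nu})^{1/d}\ge\theta^\eps(d+\eps\Delta_nu).
\]
Hence $\eps\Delta_nw=d+\eps\Delta_nu-\Delta_n\Phi_n^\eps\le(d+1)(1-\theta^\eps)$. Using $\sum\mu_n\Delta_nw=0$ and \eqref{eq:defect}, we obtain
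\[
\Ee_n(w)\le2\|\Delta_nw\|_1=4\|(\Delta_nw)_+\|_1\le C\eps .
\]

(iii) Let $P(v)=\frac12(P^\eps(v)+P^{-\eps}(v))$. Then $P(v)\subset P^0(v)$, with equality for $v\notin K^r$. For $v\in K^r$, the Brunn--Minkowski inequality gives
\[
|P(v)|\ge|P^\eps(v)|^{1/2}|P^{-\eps}(v)|^{1/2}=\mu_n(v)\big(\theta^\eps(v)\theta^{-\eps}(v)\big)^{1/2}\ge\mu_n(v)\big(\theta^\eps(v)+\theta^{-\eps}(v)-1\big).
\]
By \eqref{eq:defect}, the sets $P(v)$ cover $\RR^d$ except for a set of volume at most $C\eps^2$. If $y\in P(v)$, then
\[
\Phi_n(x)-t\ \ge\ \tfrac12(\Phi_n^\eps(x)+\Phi_n^{-\eps}(x))\ \ge\ \Phi_n(v)+y\cdot(x-v),
\]
so $y\notin\partial_t\Phi_n(x)$.
\end{proof}

\begin{rem}\label{rem:local}
Let $|H_n|\le1$ be any functions that are harmonic in a fixed neighborhood of $x$. Apply Lemma \ref{lem:regularize} to $H_n\mathbf 1_{B(x,2r)}$ with a small $r$. We obtain functions $u_n$ that coincide with $H_n$ on $B(x,r/2)$ and satisfy the hypotheses of Proposition \ref{prop:envelope} with data independent of $n$.
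\end{rem}

\section{Convergence of discrete harmonic functions: proof of Theorem \ref{thm:general}}\label{sec:general}

\subsection{Sequences of bounded energy}
Let the functions $w_n$ be uniformly bounded and supported in a fixed compact set. We say that $w_n\to w$ \emph{in the mean} if for each $\eta>0$ there is $f\in C_c(U)$ with $\|w-f\|_{L^1(\mu)}\le\eta$ and $\limsup\|w_n-f\|_1\le\eta$. This implies $\|w_n\|_1\to\|w\|_{L^1(\mu)}$. Convergence in the mean is preserved by sums, by multiplication by continuous functions, and by composition with Lipschitz functions vanishing at zero.

\begin{prop}\label{prop:compact}
Let $w_n$ be uniformly bounded and supported in a compact set $K\subset U$, with $\Ee_n(w_n)\le E$. Then a subsequence converges in the mean to a function $w$ that belongs to $\Ff(O)$ for every open $O\supset K$. Moreover, $\Ee(w)\le E$, and $\Ee_n(w_n,f)\to\Ee(w,f)$ for all $f\in C_c^\infty(U)$ along this subsequence.
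\end{prop}

\begin{proof}
The bound $\Ee(w)\le E$ follows from the last assertion and the Cauchy--Schwarz inequality. The remaining assertions are preserved by sums, and multiplication by a smooth cutoff keeps the energies bounded. So we may assume that $|w_n|\le1$ and that $K$ lies in the interior of a closed cube $Q'\subset\Int Q$.

Fix a large integer $k$. We claim that there is $f_k\in C_c^\infty(U)$, supported in $K^{1/k}$, such that along a subsequence
\begin{equation}\label{eq:fk}
|f_k|\le1,\qquad \Ee(f_k)^{1/2}\le E^{1/2}+2,\qquad\limsup_{n\to\infty}\|w_n-f_k\|_1\le1/k .
\end{equation}
Apply Lemma \ref{lem:regularize} to $w_n$ with small $r$ and large $\Lambda$. Then apply Proposition \ref{prop:envelope}, with small $\eps$, to the resulting functions $u_n$. The functions $u_n^\eps$ are supported in $K^{1/(2k)}$ and satisfy
\[
\Ee_n(u_n^\eps)^{1/2}\le E^{1/2}+1,\qquad\|w_n-u_n^\eps\|_1\le1/(2k).
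\]
Along a subsequence, $\Phi_n^\eps$ converges locally uniformly in $\Int Q$ to a convex function $\vphi^\eps$. Then $u_n^\eps\to(\vphi^\eps-\vphi)/\eps$ uniformly. Let $f_k$ be a mollification of this limit.

On $Q'$, the function $\eps(u_n^\eps-f_k)$ is a signed sum of four convex functions. Their Lipschitz constants are bounded independently of $n$ and of the mollification radius. Let $\psi$ be one of them, and let $\chi\ge0$ be a smooth cutoff in $\Int Q'$ that equals $1$ near $K^{1/k}$. Then $\Delta_n\psi\ge0$, and $\sum\chi\mu_n\Delta_n\psi=-\Ee_n(\chi,\psi)\le C$ by \eqref{eq:mass}. Hence
\[
\Ee_n(u_n^\eps-f_k)\le\max|u_n^\eps-f_k|\cdot\|\Delta_n(u_n^\eps-f_k)\|_1\le C\eps^{-1}\max|u_n^\eps-f_k| .
\]
Since $\Ee_n(f_k)\to\Ee(f_k)$, a small enough mollification radius gives \eqref{eq:fk}.

Choose a diagonal subsequence along which \eqref{eq:fk} holds for all large $k$. The sequence $f_k$ is Cauchy in $L^1(\mu)$. Let $w$ be its limit. Then $w_n\to w$ in the mean and $f_k\to w$ weakly in $\Ff(U)$. In particular, $w\in\Ff(O)$ for each open $O\supset K$. Finally, \eqref{eq:closable} gives $\lim_k\limsup_n|\Ee_n(w_n-f_k,f)|=0$. Together with $\lim_k\lim_n\Ee_n(f_k,f)=\Ee(w,f)$, this proves the last assertion.
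\end{proof}

\begin{cor}\label{cor:boundary}
Let $\Omega$ be admissible, and let the functions $w_n$ of Proposition \ref{prop:compact} vanish outside $\Omega$. If $\Omega$ is convex, assume also that $w_n(v_n)\to0$ whenever $\dist(v_n,\partial\Omega)\to0$. Then $w\in\Ff(\Omega)$.
\end{cor}

\begin{proof}
For stable $\Omega$, take $K=\overline\Omega$. For convex $\Omega$ and $\eta>0$, the functions $(|w_n|-\eta)_+\operatorname{sign}w_n$ are eventually supported in a fixed compact subset of $\Omega$, and their energies are at most $E$. So $(|w|-\eta)_+\operatorname{sign}w$ lies in $\Ff(\Omega)$ and has energy at most $E$. Now let $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
We may assume that $|g|\le1$.

\emph{Step 1: the boundary of a convex domain.} Let $\Omega$ be convex and let $\eta>0$. By \eqref{eq:omega}, there is $C_\eta$ such that $|g-g(v)|\le\eta+C_\eta b_v$ near $\overline\Omega$ for every vertex $v\in\Omega$. The function $b_v+d\tau_n$ is harmonic in $\Omega$ and equals $b_v$ outside $\Omega$. The maximum principle and Lemma \ref{lem:exit} give
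\begin{equation}\label{eq:barrier}
|H_n(v)-g(v)|\le\eta+C_\eta d\,\tau_n(v),\qquad \tau_n(v)\le C(\dist(v,\partial\Omega)+o(1))^{1/d}.
\end{equation}
Thus $H_n(v_n)\to g(x)$ whenever $v_n\to x\in\partial\Omega$.

\emph{Step 2: convergence in the mean.} Let $g$ be smooth. Then $\Ee_n(H_n)\le\Ee_n(g)\le C$, so Proposition \ref{prop:compact} and Corollary \ref{cor:boundary} apply to $H_n-g$. Each subsequential limit $w$ lies in $\Ff(\Omega)$, and $\Ee(g+w,f)=\lim\Ee_n(H_n,f)=0$ for $f\in C_c^\infty(\Omega)$. Hence $g+w=h$, and $H_n\to h$ in the mean. This also proves the bound $|h|\le\max|g|$ used in Section \ref{sub:LMA}. By uniform approximation, the convergence extends to $g\in C_c(U)$.

\emph{Step 3: proof of \eqref{eq:relaxed}.} By symmetry it is enough to prove the first identity. If $H_n\le M$ on a ball for all large $n$, then $h\le M$ almost everywhere on that ball by Step 2. So the left-hand side is at least $\overline h(x)$.

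Conversely, let $M>\overline h(x)$. If $x\in\partial\Omega$, then $M>g(x)$, because $\Omega=\Int\overline\Omega$ and $\mu$ has full support. So, for any $x\in\overline\Omega$, the functions $(H_n-M)_+$ are subharmonic in a small ball around $x$. By Step 2 their $L^1$ norms over this ball tend to zero. By Lemma \ref{lem:sub}, the left-hand side is at most $M$. Together with Step 1, this also proves continuity on the boundary of a convex domain.

\emph{Step 4: the exceptional set.} Let $x\in\Omega$. Take $u_n$ from Remark \ref{rem:local}, so that $u_n=H_n$ on a ball $B\ni x$. For fixed small $\eps$, the functions $u_n^{\pm\eps}$ converge uniformly along a subsequence to continuous functions $u^{\pm\eps}$. By Step 2, $u^\eps\le\underline h\le\overline h\le u^{-\eps}$ on $B$. By Propositions \ref{prop:envelope}(ii) and \ref{prop:compact}, the function $u^{-\eps}-u^\eps$ belongs to $\Ff(U)$, and its squared norm is at most $C\eps$. Hence, for $a>0$, the set $B\cap\{\overline h-\underline h>a\}$ lies in the open set $\{u^{-\eps}-u^\eps>a\}$, whose capacity is at most $C\eps/a^2$. Let $\eps\to0$ and use the countable subadditivity of capacity. \qed

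\section{Uniform convergence: proofs of Theorem \ref{thm:uniform} and Theorem \ref{thm:sharp}(i)}\label{sec:uniform}

\subsection{Oscillations at regular points}

\begin{prop}\label{prop:regular}
Let $x$ be regular, and let $H_n$ be any uniformly bounded functions that are harmonic in a fixed neighborhood of $x$. If $v_n,v_n'\to x$, then $H_n(v_n)-H_n(v_n')\to0$.
\end{prop}

\begin{proof}
Suppose that $|H_n|\le1$ and that $H_n(v_n)-H_n(v_n')\ge4a>0$ along a subsequence.

\emph{Case (a).} Take $u_n$ from Remark \ref{rem:local}. For fixed small $\eps$, the functions $u_n^{\pm\eps}$ are equi-Lipschitz, and $u_n^\eps\le H_n\le u_n^{-\eps}$ near $x$. So $u_n^{-\eps}(x)-u_n^\eps(x)\ge3a$ for large $n$. We also have $\partial_{a\eps}\vphi(x)\subset\partial_{3a\eps/2}\Phi_n(x)$ for large $n$. Proposition \ref{prop:envelope}(iii) now gives $|\partial_{a\eps}\vphi(x)|\le C\eps^2$ for all small $\eps$. This contradicts (a).

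\emph{Case (b).} We combine Lemma \ref{lem:contact} with Moser's logarithmic estimate \cite{Mos}. Pass to a subsequence along which the minimum and the maximum of $H_n$ on $B(x,r)$ converge for all small rational $r$. After an affine change of the values of $H_n$, these limits tend to $0$ and $1$, respectively, as $r\to0$.

Rescale as in (b), and let $n=n(j)$ grow fast enough. We obtain polyhedral potentials $\Psi_j\to\psi$ whose edge lengths tend to zero locally uniformly. We also obtain functions $F_j$ that are eventually harmonic on each ball $B_R=B(0,R)$ and satisfy
\[
\min\nolimits_{B_R}F_j\to0,\qquad\max\nolimits_{B_R}F_j\to1\qquad\text{for every }R\ge1 .
\]
Adding a constant to the potentials, assume that $\psi(\xi)\ge|\xi|$. Put $M=\sup_{B_1}\psi+2$, and choose $R\geq1$ such that $\psi(\xi)-|\xi|>M$ for $|\xi|\ge R$.

Fix $\eta\in(0,1/2)$. For $|y|\le1$, minimize $\Psi_j(\xi)+M\eta^{-1}F_j(\xi)-y\cdot\xi$ over the vertices in $B_{R+1}$. The minimum is at most $M-1+o(1)$. So the minimizer lies in $B_R$ and satisfies $F_j\le\eta$. By Lemma \ref{lem:contact}(ii), the cells of the vertices in $B_R\cap\{F_j\le\eta\}$ have total volume at least $|B_1|$. The same holds for $B_R\cap\{F_j\ge1-\eta\}$.

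All these cells lie in a ball $Y$ that does not depend on $\eta$ or $j$. Since $\psi$ is superlinear, $Y$ is covered by the cells of the vertices in a fixed ball $B_{R'}$. Apply \eqref{eq:ground} with $u=F_j+\eta$ and with a fixed smooth cutoff $f$ equal to $1$ on $B_{R'}$. Using $(\log s-\log s')^2\le(s-s')^2/(ss')$ and \eqref{eq:mass}, we get
\[
\sum_{e=vv'\subset B_{R'}}c_e(\log u(v)-\log u(v'))^2\le C,
\]
where $C$ does not depend on $\eta$. By \eqref{eq:mass} and the Cauchy--Schwarz inequality, $\sum|e^*||\log u(v)-\log u(v')|\le C$ as well.

So the function equal to $\log u(v)$ on the cell of $v$ has total variation at most $C$ in $Y$. It is at most $\log(2\eta)$ on one subset of $Y$ of volume $|B_1|$, and it is non-negative on another. The Poincar\'e inequality for functions of bounded variation gives $|\log(2\eta)|\le C$. This fails for small $\eta$.
\end{proof}

\subsection{Green's functions}

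\begin{lemma}\label{lem:green}
For every $\Omega\Subset U$ and $r>0$ we have $G_n(v,v')\le C$ whenever $|v-v'|\ge r$.
\end{lemma}

\begin{proof}
Let $X_t$ be the random walk with generator $\Delta_n$. Let $p_t$ be the transition density, with respect to $\mu_n$, of this walk killed on leaving $\Omega$. Then $G_n=\int_0^\infty p_t\,dt$.

For $f\ge0$ supported in $\Omega$ and $s>0$, inequality \eqref{eq:FK} gives
\[
\|f\|_2^2\le\|(f-s)_+\|_2^2+2s\|f\|_1\le C(\|f\|_1/s)^{1/d}\Ee_n(f)+2s\|f\|_1 .
\]
With $s=\|f\|_2^2/(4\|f\|_1)$ this becomes $\|f\|_2^{2+2/d}\le C\Ee_n(f)\|f\|_1^{2/d}$. As in \cite{Nash}, it follows that $I(t)=\|p_t(v,\cdot)\|_2^2$ satisfies $I'\le-C^{-1}I^{1+1/d}$. Hence $p_t\le Ct^{-d}$.

Fix a small $\rho\le r/(4d)$. Up to the exit from $B(v,\rho)$, the process $b_v(X_t)-d\cdot t$ is a martingale. By \eqref{eq:omega}, the walk started at $v\in\Omega$ leaves this ball before time $t$ with probability at most $d\cdot t/\omega(\rho)$. Travelling a distance $r/2$ requires at least $d$ successive exits of this kind. By the strong Markov property, the killed walk does so before time $t$ with probability at most $Ct^d$.

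In the sum $p_{2t}(v,v')=\sum_{v''}p_t(v,v'')p_t(v',v'')\mu_n(v'')$, each $v''$ is at distance at least $r/2$ from $v$ or from $v'$. Therefore $p_{2t}(v,v')\le C\min(1,t^{-d})$, which is integrable in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $x\in\Omega$. By Proposition \ref{prop:regular}, the oscillation of $H_n$ on $B(x,r)$ tends to zero as $n\to\infty$ and then $r\to0$. Since $H_n\to h$ in the mean, $h$ is continuous at $x$. The assertions about $H_n$ now follow from Theorem \ref{thm:general}.

Apply Lemma \ref{lem:green}, and then Proposition \ref{prop:regular} in each variable. By the Arzel\`a--Ascoli argument, every subsequence of $G_n$ has a further subsequence that converges locally uniformly off the diagonal to a continuous function $G$. For $f\in C_c(\Omega)$, put $w_n=\sum_{v'}G_n(\cdot,v')f(v')\mu_n(v')$. Then
\[
|w_n|\le C\tau_n\le C,\qquad \Ee_n(w_n)=\sum fw_n\mu_n\le C.
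\]
By Proposition \ref{prop:compact}, Corollary \ref{cor:boundary} and \eqref{eq:barrier}, $w_n$ converges in the mean to the function $w\in\Ff(\Omega)$ with $\Ee(w,f')=\int ff'\,d\mu$ for all $f'\in\Ff(\Omega)$. On $\Omega\smallsetminus\supp f$ it also converges locally uniformly to $\int G(\cdot,x')f(x')\,d\mu(x')$. So $G$ is the Green function, and the whole sequence converges.

Finally, make the additional assumption, and let $x_0\in\partial\Omega$. Take $g(x)=|x-x_0|$ near $\overline\Omega$. This function is convex there, so $H_n\ge g$. If $|v'-x_0|\ge3r$, then Lemma \ref{lem:green} and the maximum principle give $G_n(\cdot,v')\le C_rH_n$ in $B(x_0,r)$. Since $\overline h(x_0)=0$, Theorem \ref{thm:general} shows that $G_n(v_n,v')\to0$ as $v_n\to x_0$, uniformly in such $v'$. By the symmetry of $G_n$, this gives convergence up to the boundary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
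After a translation and the subtraction of an affine function, we may assume that the point in question is $0$, that $\vphi(0)=0$, and that $\vphi\ge0$ on $Q$. Then $\vphi(x)\ge S_\vphi(0,x)\ge\lambda|x|^p$. It is enough to show that either (a) holds or
\begin{equation}\label{eq:upper}
\vphi(x)\le C|x|^p\quad\text{near }0 .
\end{equation}
Indeed, under \eqref{eq:upper} a subsequence of $j^p\vphi(\xi/j)$ converges as required in (b). If $p=q=2$, then \eqref{eq:upper} follows from $\vphi(x)\le S_\vphi(x,-x)$.

Let $(d-2)p\le d$, that is, $d(1-1/p)\le2$. By Young's inequality, $\partial_t\vphi(0)$ contains a ball $B(0,ct^{1-1/p})$ with $c>0$. If $d(1-1/p)<2$, this gives (a).

Suppose that $d(1-1/p)=2$ and that (a) fails. For small $t$, the volume of the convex set $\partial_t\vphi(0)$ is then comparable to that of this ball. Hence $\partial_t\vphi(0)\subset B(0,Ct^{1-1/p})$. Let $x\ne0$ be small and let $y\in\partial\vphi(x)$. For all $x'\in Q$ we have $\vphi(x')\ge y\cdot x'-|y||x|$, so $y\in\partial_t\vphi(0)$ with $t=2|y||x|$. Therefore $|y|\le C(|y||x|)^{1-1/p}$, which means that $|y|\le C|x|^{p-1}$. Since $\vphi(x)\le y\cdot x$, we obtain \eqref{eq:upper}. \qed

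\begin{rem}\label{rem:CG}
(i) With the same normalization, any strictly convex $\vphi$ satisfies $\partial_t\vphi(0)\supset B(0,t/r)$ once $t\le\min_{|x|=r}\vphi$. So $t^{-d}|\partial_t\vphi(0)|\to\infty$. In the plane, condition (a) is therefore automatic, and exceptional points occur only for $d\ge3$.

(ii) Let the density of $\mu$ lie between two positive constants. Then $\vphi\in C^1$, and its small sections have the engulfing property \cite[Chapter 4]{Fig}. Write $\beta(x,x')=\vphi(x')-\vphi(x)-\nabla\vphi(x)\cdot(x'-x)$. Engulfing gives $\kappa\ge1$ with $\beta(x,x')\le\kappa\beta(x',x)$ near $0$.

Let $f(s)=\vphi(s\xi)$. For the points $0$ and $s\xi$, this inequality yields $(1+1/\kappa)f\le sf'\le(1+\kappa)f$. For the points $-s\xi$ and $\xi$, with $s=1/(2\kappa)$, it yields $|f'(-s)|\le\kappa(s|f'(-s)|+2f'(1))$. Together these give $\vphi(-\xi)\le C\vphi(\xi)$. By John's lemma, there are matrices $T_t\to0$ with $T_tB_1\subset\{\vphi<t\}\subset T_tB_C$. For fixed $|\xi|\ge C$ and small $t$, the quantity $\vphi(T_t\xi)/t$ then lies between $(|\xi|/C)^{1+1/\kappa}$ and $|\xi|^{1+\kappa}$. Hence (b) holds.
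\end{rem}

\section{A discontinuous limit: proof of Theorem \ref{thm:sharp}(ii)}\label{sec:example}

The potential is built from a sequence of shrinking boxes. Informally, a walk started at a corner of the box with index $m+1$ stays near a hyperplane that also contains corners of the box with index $m-1$, but none of the box with index $m$. The walk therefore remembers the parity of the box from which it started. The proof replaces this picture by a comparison of volumes of contact sets.

\subsection{Construction of the potential}
We have $d\ge3$, $p>d/(d-2)$ and $q<p$. Increasing $q$ if necessary, assume that $q>1$. Choose $s>0$ such that
\[
\max\Big(q,\frac d{d-2}\Big)<\gamma<p,\qquad\text{where}\quad\gamma=\frac d{d-2}\cdot\frac{s+2}s .
\]
Coordinates are indexed by integers modulo $d$. Let $t_1=1$ and $\alpha^1=(1,\dots,1)$, and define
\[
t_{m+1}=m^{-s-2}\,t_m,\qquad
\alpha_c^{m+1}=\begin{cases}\alpha_c^m&\text{if }c\equiv m\text{ or }c\equiv m+1,\\ m^{-s}\alpha_c^m&\text{otherwise.}\end{cases}
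\]
Then $\log(1/t_m)\sim(s+2)m\log m$ and $\alpha_c^m=t_m^{1/\gamma+o(1)}$. Let $a^m$ be obtained from $\alpha^m$ by halving the coordinate with index $m$. Let $X_m$ be the set of the $2^d$ points $(\pm a_c^m)_c$. The set
\[
\Xx=\{(0,0)\}\cup\bigcup\nolimits_{m\ge1}X_m\times\{t_m\}\subset\RR^d\times\RR
\]
is compact. Let $\vphi_0\ge0$ be the function whose graph is the lower boundary of the convex hull of $\Xx$, extended by $+\infty$. Put
\[
\vphi_1(x)=\min_{x'}\big(\vphi_0(x')+|x-x'|^q\big),\qquad\vphi(x)=\vphi_1(x)+|x|^p,
\]
and let $\pi(x)$ be the minimizer $x'$. The function $\vphi_1$ is convex and $C^1$, and $\nabla\vphi_1(x)\in\partial\vphi_0(\pi(x))$.

We have $|x+\xi|^q+|x-\xi|^q\le2|x|^q+2|\xi|^q$, and the reverse inequality holds for the exponent $p$. The first inequality gives $S_{\vphi_1}(x,x')\le|x-x'|^q$. The second gives $S_\vphi(x,x')\ge2^{1-p}|x-x'|^p$. Since $|x|^p$ is $C^2$, the function $\vphi$ has property $\Conv(p,q)$ on the unit ball $U$. Let $\Phi_n\to\vphi$ be any polyhedral potentials, for instance maxima of finitely many tangent affine functions.

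Let $\widetilde X_m$ be the closed neighborhood of $X_m$ of radius $t_{m-3}^{1/q}$. Since $q<\gamma$, this radius is $o(\min_c\alpha_c^m)$. Define also
\[
W_m=\big\{x:\ |x_c|\le a_c^{m-1}+\tfrac1{10}\alpha_c^{m-1}\text{ for all }c,\quad|x_m|\ge\tfrac9{10}\alpha_m^{m-1}\big\}.
\]

\subsection{Passing from $X_{m+1}$ to $X_{m-1}$}

\begin{lemma}\label{lem:step}
The following holds for all sufficiently large $m$. Let the functions $0\le u_n\le1$ be superharmonic at the vertices of $\Gamma_n$ in $W_m$, and put $u(x)=\lim_{r\to0}\liminf_n\min_{B(x,r)}u_n$. Then
\[
\min\nolimits_{\widetilde X_{m-1}}u\ \le\ \min\nolimits_{\widetilde X_{m+1}}u+C_d\,m^{-2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Divide the coordinate $x_c$ by $\alpha_c^{m-1}$, and divide all heights and potentials by $t_{m-1}$. We keep the same notation for the rescaled objects. Put $L=(m-2)^2$ and $Q=[-2,2]^d$. Since $d\ge3$, the recursion gives the following for large $m$.
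\begin{itemize}
\item On $X_j$ with $j\ge m-1$ we have $|x|_\infty\le1$, and $t_j\le1$.
\item We have $|x_m|=1$ on $X_{m\pm1}$. We have $|x_m|\le\frac12$ on $X_m$ and on $X_j$ with $j\ge m+2$.
\item For $c\not\equiv m$ we have $a_c^{m+1}\le\frac14$ and $a_c^{m-1},a_c^{m-2}\ge\frac12$.
\item On $X_j$ with $j\le m-2$ we have $t_j\ge L|x|_\infty$. Also, $a_m^{m-2}=(m-2)^s\ge2$ and $t_{m-2}=L(m-2)^s$.
\end{itemize}
Each coordinate of $\alpha^j$ shrinks at least once in any three consecutive steps. So the convex hull of $X_{m-4}$ contains $[-4,4]^d$, and $0\le\vphi_0\le t_{m-4}\le R:=m^{3s+6}$ on this cube. Hence the subgradients of $\vphi_0$ on $[-3,3]^d$ are bounded by $R$.

In the original units, $|x-\pi(x)|^q\le\vphi_1(x)\le\vphi_0(x)\le t_{m-4}$ for $x\in Q$. In particular,
\begin{equation}\label{eq:pi}
x\in Q\ \text{ and }\ \pi(x)\in X_{m-1}\quad\Longrightarrow\quad x\in\widetilde X_{m-1}.
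\end{equation}
Since $q<\gamma<p$, several rescaled quantities decay faster than any power of $m$. These are $|x-\pi(x)|$ on $Q$, the radius of the neighborhood $\widetilde X_{m+1}$, and the $C^1(Q)$ norm of $\vphi-\vphi_1$. We also have $\vphi_0\circ\pi\le\vphi_1\le\vphi_0$. So, for some $\delta$ that decays faster than any power of $m$,
\begin{equation}\label{eq:delta}
|x-\pi(x)|+|\vphi(x)-\vphi_0(x)|+\dist\big(\nabla\vphi(x),\partial\vphi_0(\pi(x))\big)\le\delta,\qquad x\in Q.
\end{equation}

\emph{Step 2: a family of slopes.} The function $u$ is lower semicontinuous. Let $x^0$ minimize it on $\widetilde X_{m+1}$. By symmetry we may assume that $x^0_m>0$. Call a point $(x,t)\in\Xx$ \emph{good} if $x\in X_{m\pm1}$ and $x_m=1$. Good points project to the face $\Pi=\{x_m=1\}$ of the convex hull of $X_{m-1}$. Put
\[
Y=\{y:\ L/4\le y_m\le L/2,\ \ |y_c|\le30\text{ for }c\not\equiv m\},\qquad F_y(x,t)=t-y\cdot x+y_m+30d .
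\]
Let $y\in Y$. At good points, $0\le F_y\le60d$. At the origin and at the other points with $j\ge m-1$, we have $F_y\ge y_m/2\ge L/8$. At the points with $j\le m-2$, we have $|y\cdot x|\le\frac34L|x|_\infty$, and so $F_y\ge\frac L4(|x|_\infty+1)$.

Thus $F_y\ge L/8$ at every point of $\Xx$ that is not good. Moreover, $F_y\ge\frac L{16}\dist_\infty(x,\Pi)$ on all of $\Xx$, where the distance is taken in the maximum norm. This distance is convex and $F_y$ is affine, so
\begin{equation}\label{eq:trap}
F_y(x,\vphi_0(x))\ge\tfrac L{16}\dist_\infty(x,\Pi),\qquad x\in Q.
\end{equation}

\emph{Step 3: the contact set.} Pass to a subsequence along which there are vertices $v_n\to x^0$ with $u_n(v_n)\to u(x^0)$. Let $Z_n$ be the set of vertices that, for some $y\in Y$, minimize $F_y(v,\Phi_n(v))+\frac L{200}u_n(v)$ over the vertices in $Q$. Compare a minimizer $v$ with $v_n$ and use \eqref{eq:delta}. For large $n$ this gives
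\begin{equation}\label{eq:compare}
F_y(v,\vphi_0(v))+\tfrac L{200}u_n(v)\ \le\ 60d+3+\tfrac L{200}u(x^0)\ \le\ \tfrac L{160}.
\end{equation}
By \eqref{eq:trap}, $\dist_\infty(v,\Pi)\le\frac1{10}$. So $Z_n\subset W_m\subset\Int Q$, and Lemma \ref{lem:contact}(ii) gives $\mu_n(Z_n)\ge|Y|$.

Let $Z$ be the compact set of all subsequential limits of points of $Z_n$. By weak convergence, and since $d\ge3$,
\begin{equation}\label{eq:large}
|\nabla\vphi(Z)|=\mu(Z)\ge|Y|=60^{d-1}L/4\ge9\cdot10^{d-1}L .
\end{equation}
By \eqref{eq:trap} and \eqref{eq:compare}, we have $u\le u(x^0)+200(60d+3)/L$ on $Z$. In view of \eqref{eq:pi}, it remains to find $x\in Z$ with $\pi(x)\in X_{m-1}$.

\emph{Step 4: comparison of volumes.} Suppose that there is no such point. For a good point $(a,t)$, let $P(a)$ be the convex set of those $y'$ for which $(a,t)$ minimizes $t'-y'\cdot x'$ over $(x',t')\in\Xx$. This set is contained in $\partial\vphi_0(a)$, and hence in $\overline B(0,R)$.

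Let $x\in Z$. By \eqref{eq:compare} and \eqref{eq:delta}, we have $F_y(\pi(x),\vphi_0(\pi(x)))<L/8$ for some $y\in Y$. Write $(\pi(x),\vphi_0(\pi(x)))$ as a convex combination of points of $\Xx$ with positive weights. One of them must be a good point $(a,t)$, and then $\partial\vphi_0(\pi(x))\subset P(a)$. An interior point of $P(a)$ is a subgradient of $\vphi_0$ only at $a$. So if $a\in X_{m-1}$, then $\partial\vphi_0(\pi(x))$ lies in the boundary of $P(a)$.

By \eqref{eq:delta}, the set $\nabla\vphi(Z)$ is therefore covered by two families of sets. The first consists of the $\delta$-neighborhoods of the boundaries of $P(a)$ with $a\in X_{m-1}$. Its total volume is $O(\delta R^{d-1})\le1$. The second consists of the $\delta$-neighborhoods of the sets $P(a)$ with $a\in X_{m+1}$.

If $a\in X_{m+1}$ and $y'\in P(a)$, comparison with the points of $X_j$ gives
\[
\sum\nolimits_c(a_c^j-a_c^{m+1})|y'_c|\le t_j .
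\]
For $j=m-1$ and $j=m-2$ all coefficients on the left are non-negative. The first choice gives $|y'_c|\le4$ for $c\not\equiv m$, and the second gives $|y'_m|\le2L$. So the second family lies in a box of volume $5\cdot10^{d-1}L$. Altogether $|\nabla\vphi(Z)|\le5\cdot10^{d-1}L+1$, which contradicts \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
We return to the original units. Fix a large $k$, and let
\[
\Omega=\{x:\ |x_c|<2\alpha_c^{k+1}\text{ for all }c\}.
\]
Then $W_m\subset\Omega$ for $m\ge k+2$. The coordinate with index $k+2$ shows that $\widetilde X_{k-1}$ and $\widetilde X_k$ lie outside $\overline\Omega$.

Choose $g\in C_c^\infty(U)$ with $0\le g\le1$ such that, within $B(0,\frac12)$, we have $g=1$ where $|x_k|\ge0.8\alpha_k^k$ and $g=0$ where $|x_k|\le0.7\alpha_k^k$. Recall that $a_k^{k-1}=\alpha_k^{k-1}=\alpha_k^k=2a_k^k$. So $g=1$ near $W_k\cup\widetilde X_{k-1}$, and $g=0$ near $W_{k+1}\cup\widetilde X_k$.

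Each vertex in $W_k$ either lies in $\Omega$ or carries the maximal value $H_n=1$. Hence $H_n$ is superharmonic in $W_m$ for $m=k,k+2,k+4,\dots$. In the same way, $1-H_n$ is superharmonic in $W_m$ for $m=k+1,k+3,\dots$. Moreover, $\underline h=1$ on $\widetilde X_{k-1}$ and $\overline h=0$ on $\widetilde X_k$.

Take $k$ so large that $C_d\sum_{m\ge k}m^{-2}\le\frac13$. By \eqref{eq:relaxed} and repeated use of Lemma \ref{lem:step},
\[
\underline h\ge\tfrac23\ \text{ on }\ \widetilde X_{k+1},\widetilde X_{k+3},\dots,\qquad
\overline h\le\tfrac13\ \text{ on }\ \widetilde X_{k+2},\widetilde X_{k+4},\dots .
\]
Both families accumulate at the origin. Therefore $\overline h(0)\ge\frac23$ and $\underline h(0)\le\frac13$.
\end{proof}

\end{document}
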